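# The weakest monotone norm in the Berry–Esseen theorem for summands close to normal

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mattner bounded the error of the normal approximation to a sum of $n\ge2$ i.i.d. random variables by $7.2\,n^{-1/2}$ times the distance $\zeta_1\vee\zeta_3$ of one standardised summand to normality. We replace both $\zeta_1$ and $\zeta_3$ by strictly weaker norms, and require neither third moments nor identical distributions. One of the new norms is the weakest possible among all norms that do not increase under convolution and shrinking. It works for $n\ge5$ and fails for $n=4$. We also determine the order of the best error constant of each individual law, and lower Mattner's constant to $4$.

## 1. Introduction, from Mattner's theorem to a weakest norm

### 1.1. Aim

Our main results are Theorem 1.1, which sharpens the Berry–Esseen type theorem of Mattner (2024), and Theorem 1.2, which shows that the sharpening is final within a natural class of norms. We keep Mattner's plan of combining a convolution inequality for a few factors with a central limit theorem in an auxiliary distance, but we replace both ingredients.

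### 1.2. Notation and conventions

Let $\mathcal P$ be the set of laws on $\mathbb R$ with mean $0$ and variance $1$, and let $\widetilde P$ denote the standardisation of a law $P$. The centred normal law with standard deviation $s$ is $N_s$, with density $\varphi_s$. We put $N=N_1$, $\varphi=\varphi_1$ and $g(t)=e^{-t^2/2}$.

Convolution of measures is written as a product, and integrable functions are identified with the measures having them as densities. For a bounded signed measure $M$, let
$$F_M(x)=M(]-\infty,x]),\qquad \widehat M(t)=\int e^{itx}dM(x),\qquad \nu_r(M)=\int|x|^r\,d|M|(x),$$
and let $M_{a,b}$ be its image under $x\mapsto ax+b$.

The space $\mathcal M_0$ consists of the $M$ with total mass zero. Its subspace $\mathcal M_{3,2}$ consists of those with $\nu_3(M)<\infty$ and vanishing first and second moments. On $\mathcal M_0$ let
$$\|M\|_K=\sup|F_M|,\qquad \varkappa_3(M)=\int3x^2|F_M(x)|\,dx,\qquad \zeta_r(M)=\sup_f\Big|\int f\,dM\Big|,$$
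where $f$ ranges over the bounded complex functions with $f^{(r-1)}$ being $1$-Lipschitz. On $\mathcal M_{3,2}$ we have $\zeta_1(M)=\int|F_M|$ and $6\zeta_3\le\varkappa_3\le\nu_3$. For $P\in\mathcal P$ put
$$\Delta_n=\Delta_n(P)=\|\widetilde{P^n}-N\|_K=\|P^n-N^n\|_K .$$

We fix a smooth $\chi$ with $1_{[-1,1]}\le\chi\le1_{]-2,2[}$. The letter $C$ denotes finite constants, absolute unless otherwise stated.

### 1.3. Zolotarev's problem and its known solutions

Zolotarev's problem (Mattner 2024, Problem 1.1) asks for a norm on $\mathcal M_{3,2}$, as weak as possible, such that for some $c$ and $n_0$
$$\Delta_n(P)\le\frac c{\sqrt n}\|P-N\|\qquad\text{for }P\in\mathcal P\text{ with }\nu_3(P)<\infty,\text{ and }n\ge n_0.\tag{1}$$
Mattner's Section 1 gives the history and references. Senatov obtained (1) with $\zeta_1\vee\zeta_3\vee\|\cdot\|_K$ and $n_0=1$. Mattner's main result, his Theorem 1.5, is
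$$\Delta_n(P)\le\frac{c}{\sqrt n}(\zeta_1\vee\zeta_3)(P-N)\qquad\text{for }n\ge2,\tag{2}$$
with $c=7.2$. The only norm in his survey not superseded by (2) is $\nu_3$, with $n_0=4$, due to Ulyanov and Shiganov. Mattner asks whether further improvements exist.

For non-identical summands split into $k$ blocks, Tuong (2026) recently obtained a bound by a truncated version of $\varkappa_3$, with the exponent $k/(3k+1)$ instead of $1$.

### 1.4. Improved solutions and their optimality

For $M\in\mathcal M_0$ define
$$\rho(M)=\sup_{s>0}s^3\|MN_s\|_K,\qquad \omega_1(M)=\|M\|_K,$$
$$\omega_2(M)=\sup_x\int|F_M(y)|\varphi(y-x)\,dy,\qquad \omega_4(M)=\sup_x\int(1\wedge y^2)|F_M(y)|\varphi(y-x)\,dy,$$
$$\omega_5(M)=\sup_{x,t}\Big|\int F_M(y)\varphi(y-x)e^{ity}\,dy\Big|.$$
The index of $\omega_k$ is the number of summands that will be required. The norm $\rho$ is a smoothed ideal metric of the kind studied by Rachev and Yukich (1989). The quantity $\omega_5(M)$ is the norm of $F_M$ in the dual of Feichtinger's (1981) algebra.

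On $\mathcal M_{3,2}$ we have
$$\omega_4\vee\omega_5\le\omega_2\le\omega_1\wedge\zeta_1,\qquad\omega_4\le\varkappa_3,\qquad\rho\le\zeta_3/\sqrt{2\pi},\tag{3}$$
the last because $\sup|\varphi''|=1/\sqrt{2\pi}$. The inequalities among the $\omega_k$ hold on all of $\mathcal M_0$.

**Theorem 1.1.** *(a) For $k\in\{1,2,4,5\}$, $P\in\mathcal P$ and $n\ge k$,*
$$\Delta_n(P)\le\frac C{\sqrt n}(\omega_k\vee\rho)(P-N).$$
*(b) Let $k\in\{1,2,5\}$, and let $P_1,\dots,P_n$ be centred laws with variances $\sigma_j^2\in\,]0,1/k]$ summing to $1$. Then*
$$\|P_1\cdots P_n-N\|_K\le C\sum_{j=1}^n\sigma_j^3\,(\omega_k\vee\rho)(\widetilde{P_j}-N).$$

By (3), and up to constants, the case $k=2$ contains (2). For $n\ge4$, the case $k=4$ contains both (2) and the bound by $\nu_3$, and shows that $\varkappa_3$ alone suffices.

These improvements are strict. Take a smooth $u\ne0$ supported in $]0,1[$, and let $P=N+\varepsilon\sum_{j=1}^Ju^{(4)}(\cdot-j)$, which lies in $\mathcal P$ for small $\varepsilon$. At $P-N$, both $\zeta_1$ and $\zeta_3$ are proportional to $\varepsilon J$, whereas $\omega_1=\varepsilon\|u'''\|_\infty$ and $\rho\le\varepsilon\|u\|_\infty\|\varphi'''\|_1$.

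Call a $[0,\infty]$-valued norm on $\mathcal M_0$ *monotone* if it is finite on $\mathcal M_{3,2}$ and
$$\Big\|\int M_{a,b}\,d\mu(a,b)\Big\|\le\|M\|\qquad\text{for every law }\mu\text{ on }]0,1]\times\mathbb R.\tag{4}$$
Thus shrinking and adding independent noise do not increase distances. Examples are $\|\cdot\|_K$, $\nu_0$, $\zeta_1$, $\zeta_2$, $\zeta_3$, the dual bounded Lipschitz norm, and maxima of these.

The norms $\rho$, $\omega_2$ and $\omega_5$ are monotone too. By Fubini it suffices to consider Dirac measures $\mu$. We have $\rho(M_{a,b})=a^3\rho(M)$. In $\omega_2$ and $\omega_5$, passing to $M_{a,b}$ replaces $\varphi$ by $\varphi_{1/a}$, which is a mixture of translates of $\varphi$. The norms $\nu_3$, $\varkappa_3$ and $\omega_4$ are not translation invariant, hence not monotone.

**Theorem 1.2 (the weakest monotone norm).** *(a) A monotone norm satisfies (1) for some $c$ and $n_0$ if and only if $\omega_5\vee\rho\le c'\|\cdot\|$ on $\mathcal M_{3,2}$ for some $c'<\infty$. One may then take $n_0=5$.*

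*(b) The number $5$ cannot be lowered: the ratio $\Delta_4(P)/(\omega_5\vee\zeta_3)(P-N)$ is unbounded on the nonnormal $P\in\mathcal P$ with $\nu_3(P)<\infty$.*

The next result concerns individual laws and so involves no restriction to a class of norms.

**Theorem 1.3 (two-sided bounds).** *For each $m\in\mathbb N$ there is a $C_m<\infty$ such that, for every $P\in\mathcal P$,*
$$C_m^{-1}\sup_{n\ge m}\sqrt n\,\Delta_n\ \le\ \Delta_m\vee\sup_{s\ge\sqrt m}s^3\|(P-N)N_s\|_K\ \le\ C_m\sup_{n\ge m}\sqrt n\,\Delta_n .$$
*In particular, $\sup_{n\ge1}\sqrt n\,\Delta_n$ equals $(\omega_1\vee\rho)(P-N)$ up to absolute constant factors.*

Ibragimov (1966) characterised the finiteness of $\sup_n\sqrt n\,\Delta_n$. Hall (1982) gives two-sided bounds for $\Delta_n$ up to additive terms of order $n^{-1/2}$, which do not vanish at $P=N$.

**Theorem 1.4.** *Inequality (2) holds with $c=4$.*

We do not compute the constants $C$ and $C_m$, and we do not decide whether a weakest monotone norm exists for $n_0\in\{2,3,4\}$. The best constant in (2) also remains unknown; by Mattner it is at least $1.1020\ldots$

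## 2. Three convolution inequalities, a central limit theorem for Fourier transforms, and a proof of Theorem 1.1

The following two theorems are proved in Sections 3 and 4. Part (a) of the first is a localised form, with a worse constant, of Mattner's Theorem 3.2.

**Theorem 2.1.** *(a) If $M_1,M_2\in\mathcal M_0$ and $M_i\ge-N$, then $\|M_1M_2\|_K\le6\sqrt{\omega_2(M_1)\omega_2(M_2)}$.*

*(b) If $P$ is a law, then $\|(P-N)^4\|_K\le C\omega_4(P-N)$.*

*(c) Let $Q_1,\dots,Q_5$ be laws, $\tau_i\ge1/5$, $M_i=Q_i-N_{\tau_i}$ and $\varepsilon>0$. If $|\widehat{M_i}(t)|\le(\varepsilon|t|)^{4/5}$ for all $i$ and $t$, then $\|M_1\cdots M_5\|_K\le C\varepsilon$.*

**Theorem 2.2.** *Let $P_1,\dots,P_n$ be centred laws with variances $\sigma_j^2\in\,]0,\infty[$. Put $v=\sum\sigma_j^2$ and $L=\sum\sigma_j^3(\omega_5\vee\rho)(\widetilde{P_j}-N)$. Then*
$$\Big|\prod_j\widehat{P_j}(t)-e^{-vt^2/2}\Big|\le C(L|t|/v)^{4/5}\qquad\text{for }t\in\mathbb R.$$

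*Proof of Theorem 1.1 and of the first inequality in Theorem 1.3.*

1. In part (b), let $\Delta$ be the left hand side and $L$ the sum on the right. Assume $0<L<\infty$ and $\sigma_1\ge\sigma_2\ge\cdots$. For an index set $J$ put $\tau_J^2=\sum_{j\in J}\sigma_j^2$ and $M_J=\prod_{j\in J}P_j-N_{\tau_J}$. Telescoping and the scaling of $\rho$ give $\rho(M_J)\le L$. Hence
$$\|M_JN_s\|_K\le L/s^3,\qquad \Delta\le\|M_J\|_K+\|M_{J^c}N_{\tau_J}\|_K\le\|M_J\|_K+L/\tau_J^3.\tag{5}$$

2. Suppose $\sigma_1^2\le1/5$. Distribute the indices over five blocks $J_1,\dots,J_5$, always adding the next index to a block of currently least variance. The block variances then differ by at most $1/5$, so each is at least $1/25$. Expand
$$P_1\cdots P_n-N=\prod_{i=1}^5(N_{\tau_{J_i}}+M_{J_i})-N.$$
The term $\prod_iM_{J_i}$ has Kolmogorov norm at most $CL$ by Theorems 2.2 and 2.1(c). Every other term contains both some $M_{J_i}$ and a normal factor, and is bounded by (5). So $\Delta\le CL$. This settles $k=5$.

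3. For $k=1$ there remains the case $\sigma_1^2>1/5$, where (5) with $J=\{1\}$ suffices.

Let $k=2$. If $\sigma_2^2\le1/10$, take $J=\{2,\dots,n\}$. Then $\tau_J^2\ge1/2$, and step 2 after rescaling gives $\|M_J\|_K\le CL$.

Otherwise take $J=\{1,2\}$ and $M_i=P_i-N_{\sigma_i}$ for $i=1,2$. Then $\sigma_iM_i\ge-N$, and $\omega_2(M_i)\le\omega_2(\widetilde{P_i}-N)\le CL$ by monotonicity. Since $M_J=M_1M_2+M_1N_{\sigma_2}+M_2N_{\sigma_1}$, Theorem 2.1(a) and (5) again give $\|M_J\|_K\le CL$.

In both cases (5) yields $\Delta\le CL$. This proves (b), and hence (a) for $k\ne4$.

4. Let $d$ be the middle term in Theorem 1.3, $M=P-N$ and $Q=\widetilde{P^m}$. We have $\|(Q-N)N_s\|_K\le\Delta_m$ for all $s\ge0$. For $s\ge1$ also
$$\|(Q-N)N_s\|_K\le m\|MN_{s\sqrt m}\|_K\le d/s^3.$$
So the case $k=1$, applied to $Q$, gives $\Delta_{lm}\le Cd/\sqrt l$ for $l\ge1$. For $0\le r<m$ it follows that
$$\Delta_{lm+r}\le\Delta_{lm}+r\|MN^{lm}\|_K\le Cd/\sqrt l.$$
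This is the first inequality in Theorem 1.3.

5. Theorem 2.1(b) gives $\Delta_4\le\|M^4\|_K+C\|MN\|_K\le C(\omega_4\vee\rho)(M)$. Step 4 with $m=4$ now proves (a) for $k=4$. ∎

## 3. Proof of the convolution inequalities of Theorem 2.1

*(a)* Fix $z\in\mathbb R$ and $s>0$, and put $U(y)=F_{M_1N_s}(y)$ and $V(y)=F_{M_2N_s}(z-y)$. Both functions vanish at $\pm\infty$, and $\int VU'=F_{M_1M_2N_s^2}(z)$. Since $\int|U|U'=0$ and $U'\ge-\varphi_{\sqrt{1+s^2}}$, we have
$$\int|U||U'|=2\int|U|(U')_-\le2\omega_2(M_1),$$
and likewise $\int|V||V'|\le2\omega_2(M_2)$.

The function $H(u,v)=uv^3/(u^2+v^2)$, with $H(0,0)=0$, is $C^1$ and satisfies
$$|v-H_u|=\frac{u^2|v|(u^2+3v^2)}{(u^2+v^2)^2}\le\tfrac32|u|,\qquad |H_v|=\frac{|u|v^2(3u^2+v^2)}{(u^2+v^2)^2}\le\tfrac32|v|.$$
Subtracting $\int H(U,V)'=0$ from $\int VU'$ gives
$$\Big|\int VU'\Big|\le\tfrac32\int|U||U'|+\tfrac32\int|V||V'|.$$
The same argument for $(\lambda U,V/\lambda)$ gives the bound $3\lambda^2\omega_2(M_1)+3\lambda^{-2}\omega_2(M_2)$. Minimise over $\lambda>0$ and let $s\to0$.

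*(b)* Let $M=P-N$, $F=F_M$ and $h^4=\omega_4(M)$, where we may assume $0<h\le1$. For $h\le r\le1$, each of $[-2r,-r]$ and $[r,2r]$ contains a point where $|F|\le Ch^4/r^3\le Cr$. The $P$-mass between these two points is therefore at most $Cr$. Hence
$$|M|(]-r,r[)\le Cr\qquad\text{and}\qquad|F|\le Cr\ \text{ on }]-r,r[.\tag{6}$$

Put $r_j=2^{-j}$, and let $J\ge0$ be maximal with $r_J\ge h$. Let $\chi_j(y)=\chi(2y/r_j)$ for $0\le j\le J$, and $\chi_{-1}=1$, $\chi_{J+1}=0$. The functions $\psi_j=\chi_j-\chi_{j+1}\ge0$, $-1\le j\le J$, sum to $1$. So $M=\sum M_j$, where $M_j=\psi_jM+\psi_j'F$ has the distribution function $\psi_jF$. By (6),
$$M_j\ge-CN,\qquad \nu_0(M_j)\le Cr_j.$$

Put $a_j=r_j^2\omega_2(M_j)$. By (6), $a_J\le Ch^4$. For $j<J$ the function $\psi_j$ vanishes on $[-r_j/4,r_j/4]$. Thus $a_{-1}\le Ch^4$ and
$$\sum_{0\le j<J}a_j\le C\int_{-1}^1y^2|F(y)|\,dy\le Ch^4.$$
Applying (a) to the two factors with the smallest indices, we get
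$$\|M^4\|_K\le C\sum_{i\le j\le k\le l}\frac{\sqrt{a_ia_j}}{r_ir_j}\,r_kr_l\le C\sum_{i\le j}2^{i-j}\sqrt{a_ia_j}\le C\sum_j a_j\le Ch^4.$$

*(c)* We use the Halász–Montgomery argument for large values of Dirichlet polynomials (Montgomery 1971). Fix $i$ and $a\in\,]0,1]$, and define $\ell$ by $(\varepsilon\ell)^{4/5}=a^2/8$. Let $I$ be an interval of length $\ell$, let $E=\{t\in I:|\widehat{Q_i}(t)|>a/2\}$, and put $w=|\widehat{Q_i}|/\widehat{Q_i}$ on $E$. The Cauchy–Schwarz inequality with respect to $Q_i$ gives
$$\frac{a^2}4|E|^2\le\Big|\int\!\!\int_Ew(t)e^{itx}\,dt\,dQ_i(x)\Big|^2\le\iint_{E^2}|\widehat{Q_i}(t-u)|\,dt\,du\le5\sqrt{2\pi}\,|E|+\frac{a^2}8|E|^2.$$
So $|E|\le C/a^2$. Also $|\{\widehat{N_{\tau_i}}>a/2\}|\le C/a$.

Hence $E_a=\{|\widehat{M_i}|>a\}$ meets every interval of length $\ell$ in measure at most $C/a^2$. It does not meet $[0,\ell]$. Therefore
$$\int_{E_a\cap[0,1/\varepsilon]}\frac{dt}t\le\sum_{1\le j\le1/(\varepsilon\ell)}\frac{C}{a^2j\ell}\le C\varepsilon a^{-9/2}\log\frac2a .$$
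As $|\widehat{M_i}|\le1$ on $[0,1/\varepsilon]$, integrating against $5a^4\,da$ over $]0,1]$ yields
$$\int_0^{1/\varepsilon}|\widehat{M_i}(t)|^5\,\frac{dt}t\le C\varepsilon.$$

The signed measure $G=\prod Q_i-\prod M_i$ has mass $1$. It is a signed sum of $31$ laws, each having a factor $N_{\tau_i}$, so it has a continuous density bounded by $C$. Esseen's smoothing inequality (Petrov 1995, Section 5.1), applied to the law $\prod Q_i$ and to $G$, gives
$$\|M_1\cdots M_5\|_K\le C\varepsilon+C\int_0^{1/\varepsilon}\prod_i|\widehat{M_i}(t)|\,\frac{dt}t.$$
Hölder's inequality finishes the proof. ∎

## 4. Auxiliary results for $\rho$, and a proof of Theorem 2.2

**Lemma 4.1.** *For $M\in\mathcal M_0$, $u\in C_c^\infty$ and $s>0$,*
$$\Big|\int F_Mu\Big|\le\rho(M)\big(s^{-3}\|u\|_1+s^{-1}\|u''\|_1+s\|u^{(4)}\|_1\big).$$

*Proof.* Let $H(v)=\int F_M\cdot(u*\varphi_{\sqrt v})$. The heat equation gives $|H^{(j)}(v)|\le2^{-j}\rho(M)v^{-3/2}\|u^{(2j)}\|_1$. Insert this into
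$$H(0)=H(s^2)-s^2H'(s^2)+\int_0^{s^2}vH''(v)\,dv.\qquad∎$$

**Lemma 4.2.** *Let $P\in\mathcal P$, $M=P-N$ and $d=(\omega_5\vee\rho)(M)$. Then*
$$|\widehat M(t)|\le C(1\wedge t^2)(d|t|)^{4/5}\qquad\text{for }t\in\mathbb R.$$

*Proof.* As $|\widehat M(t)|\le2\wedge t^2$, we may assume $t>0$ and $0<td<1$. Put $R=(td)^{-1/5}>1$, so that $tdR=R^{-4}=(td)^{4/5}$.

Apply Lemma 4.1 with $s=z$ to a fixed smooth probability density rescaled to $[z/2,z]$. This gives $P([z,\infty[)\le N([z/2,\infty[)+Cdz^{-3}$. The left tail is treated in the same way, so
$$(P+N)(\{|x|\ge z\})\le C(dz^{-3}+z^{-5})\qquad\text{for }z>0.\tag{7}$$

Let $t\le1$ and $A=R/t$. We have $\widehat M(t)=-it\int F_M(y)e^{ity}dy$. Apply Lemma 4.1 with $s=1/t$ to $u(y)=e^{ity}\chi(y/A)$, for which $\|u^{(j)}\|_1\le CAt^j$, and use (7) for $|y|>A$. We obtain
$$|\widehat M(t)|\le Ct\,(At^3d+A^{-2}d+A^{-4})\le Ct^2(tdR+R^{-4}).$$

Let $t>1$, and put $\psi=1_{[-2R,2R]}*\varphi$ and $u(y)=e^{ity}\psi(y)$. By the definition of $\omega_5$,
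$$\Big|\int u\,dM\Big|=\Big|\int F_Mu'\Big|\le(4Rt+2)d.$$
Since $0\le1-\psi\le1$, with $1-\psi\le CR^{-5}$ on $[-R,R]$, (7) gives $|\widehat M(t)|\le C(tdR+R^{-5})$. ∎

*Proof of Theorem 2.2.* Fix $t$, assume $0<L|t|<\infty$, and put
$$f_j=\widehat{P_j}(t),\quad g_j=g(\sigma_jt),\quad a_j=1-g_j,\quad x_j=\sigma_j|t|\,(\omega_5\vee\rho)(\widetilde{P_j}-N).$$
Lemma 4.2 gives $|f_j-g_j|\le C_0a_jx_j^{4/5}$ with an absolute $C_0$.

The mean of the $x_j$ with weights $\sigma_j^2/v$ is $\bar x=L|t|/v$. So $J=\{j:x_j\le2\bar x\}$ satisfies $\sum_{j\in J}\sigma_j^2\ge v/2$. We may assume $\eta=C_0(2\bar x)^{4/5}\le1/2$, the claim being trivial otherwise. Then $|f_j|\le1-a_j/2$ for $j\in J$, and telescoping twice gives
$$\Big|\prod_Jf_j-\prod_Jg_j\Big|\le\eta\sum_{j\in J}a_j\prod_{i\in J,\,i<j}\Big(1-\frac{a_i}2\Big)\le2\eta.$$
Replacing next the $f_j$ with $j\notin J$ by $g_j$ costs at most
$$\prod_Jg_j\sum_{j\notin J}|f_j-g_j|\le C_0t^2e^{-vt^2/4}\sum_j\sigma_j^2x_j^{4/5}\le C\bar x^{4/5},$$
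by Jensen's inequality. ∎

## 5. Proof of the lower bound in Theorem 1.3

Let $D=\sup_{n\ge m}\sqrt n\,\Delta_n<\infty$ and $M=P-N$. If $M'$ is a difference of two centred laws of variance $\sigma^2$, then Chebyshev's inequality gives
$$|\widehat{M'}(t)|\le|t|\int\Big(\|M'\|_K\wedge\frac{\sigma^2}{y^2}\Big)dy=4\sigma|t|\,\|M'\|_K^{1/2}.\tag{8}$$
We claim that
$$|\widehat M(t)|^2\le C_mD|t|^5e^{mt^2}\qquad\text{for }t\in\mathbb R.\tag{9}$$

The identity $MN^m=(P^{m+1}-N^{m+1})-P(P^m-N^m)$ shows that $\|MN^m\|_K\le2D$. For $t^2>1/m$, (9) follows by applying (8) to $MN^m$.

For $0<t^2\le1/m$, take $n=\lfloor t^{-2}\rfloor\ge m$. Both $\widehat P(t)$ and $g(t)$ lie in the disc $|w-1|\le1/(2n)$, on which $\operatorname{Re}w^{n-1}\ge2-\sqrt e>1/3$. Hence, using (8),
$$\tfrac n3|\widehat M(t)|\le|\widehat P(t)^n-g(t)^n|\le4\Delta_n^{1/2}\le4D^{1/2}n^{-1/4},$$
which completes the proof of (9).

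For $n\ge m$ let $R_n=P^n-N^n-nMN^{n-1}$, so that $|\widehat{R_n}|\le n^2|\widehat M|^2$. Fourier inversion and (9) give
$$\|R_nN^{3n}\|_K\le C_mDn^2\int t^4e^{-nt^2/2}dt\le C_mD/\sqrt n.$$
Thus $n\|MN^{4n-1}\|_K\le\Delta_n+\|R_nN^{3n}\|_K\le C_mD/\sqrt n$. Since $\|MN_s\|_K$ decreases in $s$ and $\|MN^m\|_K\le2D$, we get $s^3\|MN_s\|_K\le C_mD$ for all $s\ge\sqrt m$. ∎

## 6. Oscillating laws, and a proof of Theorem 1.2(a)

Let $\mathcal T$ be the set of nonconstant trigonometric polynomials $p(x)=\sum c_ke^{ikx}\ge0$ with $c_0=1$. Put
$$A(p)=\max_{k\ne0}\frac{|c_k|}{|k|},\qquad S_n(p)=\sum_{k\ne0}\frac{c_k^n}{ik}=2\sum_{k>0}\frac{\operatorname{Im}(c_k^n)}k.$$
Fix $u\in C_c^\infty$ with $0\le u\le\varphi/2$ and $u(0)>0$.

**Lemma 6.1.** *Let $p\in\mathcal T$ and $h_T(x)=u(x)\sum_{k\ne0}c_k(ikT)^{-3}e^{ikTx}$. For large $T$ we have $P_T=N+h_T'''\in\mathcal P$. As $T\to\infty$ with $n$ fixed,*
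$$\zeta_3(h_T''')=O(T^{-3}),\qquad\limsup T\omega_5(h_T''')\le A(p),\qquad\liminf T\Delta_n(P_T)\ge u^{*n}(0)\,|S_n(p)|.$$

*Proof.* With uniform error terms vanishing off the support of $u$,
$$h_T'''(x)=u(x)(p(Tx)-1)+O(1/T),\qquad Th_T''(x)=u(x)\sum_{k\ne0}\frac{c_k}{ik}e^{ikTx}+O(1/T).$$
So $P_T\ge0$ for large $T$. Integration by parts gives the moment conditions and $\zeta_3(h_T''')\le\|h_T\|_1$.

The integral $\int u(y)\varphi(y-x)e^{i(t+kT)y}dy$ has modulus at most $1$ and is $O(1/|t+kT|)$ uniformly in $x$. For each $t$, at most one $k$ has $|t+kT|<T/2$. This proves the claim on $\omega_5$.

With $M=h_T'''$ we have $\|P_T^n-N^n-M^n\|_K=O(\|MN\|_K)=O(T^{-3})$. The convolution of the $n$ functions $u(x)e^{ik_jTx}$, evaluated at $0$, equals $u^{*n}(0)$ if all $k_j$ agree. Otherwise it tends to $0$ by the Riemann–Lebesgue lemma. Hence $TF_{M^n}(0)\to u^{*n}(0)S_n(p)$. ∎

*Proof of Theorem 1.2(a).* Sufficiency is Theorem 1.1(a) with $k=5$. For necessity, let $\|\cdot\|$ be monotone and satisfy (1). Constants may now depend on this norm, on $c$ and on $n_0$. For a signed $\mu$, (4) holds with the total variation of $\mu$ as a factor on the right.

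The argument is in the spirit of Feichtinger's (1981) minimality theorem, with dilations taking the place of modulations. We use the following consequence of Plancherel's theorem: if $v\in C^1$ is supported in an interval of length $2$, then
$$\|\widehat v\|_1\le C\sup(|v|+|v'|).\tag{10}$$

1. *Continuity.* Let $E$ be the standard exponential law, so that $(\delta_0-E)^3\in\mathcal M_{3,2}$. Let $h$ be smooth with $h,\dots,h'''$ integrable. Fourier transformation shows that $h'''$ is the convolution of $(\delta_0-E)^3$ with $h+3h'+3h''+h'''$. Hence
$$\|h'''\|\le C\sum_{j=0}^3\|h^{(j)}\|_1.\tag{11}$$

2. *Large scales.* For $h\in C_c^\infty$, apply (1) to $N+\varepsilon h'''$ and let $\varepsilon\to0$. This gives
$$n^{3/2}\|h'''N^{n-1}\|_K\le c\|h'''\|\qquad\text{for }n\ge n_0.$$
By (11) and smooth truncation, this extends to all $h$ as in step 1.

From now on fix $M\in\mathcal M_{3,2}$. The function $H(x)=\frac12\int(x-y)_+^2\,dM(y)$ is integrable, and $h=H*\varphi$ has $h'''=MN$. So $n^{3/2}\|MN^n\|_K\le c\|M\|$ for $n\ge n_0$, and therefore
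$$s^3\|MN_s\|_K\le C\|M\|\qquad\text{for }s\ge\sqrt{n_0}.\tag{12}$$

3. *A wave packet whose norm is not small.* Take $p(x)=1+\cos(x+\theta)$ with $\theta=\pi/(2n_0)$, so that $S_{n_0}(p)=2^{1-n_0}$. Lemma 6.1 and (1) give $T\|h_{3T}'''\|\ge1/C$ for large $T$.

Write $u(x)=\int\tilde u(\xi)e^{i\xi x}d\xi$. Let $u_T$ arise from $u$ by multiplying $\tilde u(\xi)$ by $\chi(2\xi/T)$. Each derivative of $u-u_T$ is $O(T^{-2})$ in $L^1$. Put
$$\psi(x)=T\frac{d^2}{dx^2}\Big(e^{i\theta}(3iT)^{-3}u_T(x)e^{3iTx}\Big),$$
and let $W_T$ be the measure with distribution function $\operatorname{Re}\psi$. By (11), $\|W_T-Th_{3T}'''\|=O(1/T)$. So there is a $T_0\ge2$ with
$$\|W_T\|\ge1/C\qquad\text{for }T\ge T_0.\tag{13}$$
Moreover $\psi(x)=\int G(\xi)e^{i\xi x}d\xi$, where $G$ is supported in $[2T,4T]$ and $|G(\xi)|+|G'(\xi)|\le C(1+|\xi-3T|)^{-2}$.

4. *Producing $W_T$ from $M$.* Let $F=F_M\in L^1$ and $\tilde F(t)=\frac1{2\pi}\int F(y)e^{-ity}dy$. Choose an even real $\eta\in C_c^\infty(]-1,1[)$ with $\sum_{j\in\mathbb Z}\eta(t-j)^2=1$, and put
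$$F_j(x)=\int\tilde F(t)\eta(t-j)e^{itx}dt.$$
For an integer $T\ge T_0$ and $\lambda>0$ let
$$k_\lambda(b)=\frac1{2\pi}\int tG(\lambda t)\eta(t-T)e^{-itb}dt.$$
This vanishes unless $1\le\lambda\le8$. By (10), $\|k_\lambda\|_1\le CT(1+T|\lambda-3|)^{-2}$, so $\int\|k_\lambda\|_1d\lambda\le C$. Fubini's theorem and the substitution $\xi=\lambda t$ yield
$$\iint F(\lambda x+b)k_\lambda(b)\,db\,d\lambda=\iint\tilde F(t)\eta(t-T)\,tG(\lambda t)e^{i\lambda tx}\,d\lambda\,dt=F_T(0)\psi(x).$$

Here $x\mapsto F(\lambda x+b)$ is the distribution function of $M_{1/\lambda,-b/\lambda}$. Multiply the identity by a constant of modulus one and take real parts. Then (4) gives $|F_T(0)|\,\|W_T\|\le C\|M\|$.

By (13), translation of $M$ and complex conjugation, we obtain $\|F_j\|_\infty\le C\|M\|$ for $|j|\ge T_0$. The same holds for the finitely many other $j$ by (12), because $F_j$ is the convolution of $F_{MN^{n_0}}$ with a fixed Schwartz function.

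5. *Conclusion.* For $s\in\mathbb R$,
$$\int F(y)\varphi(x-y)e^{is(x-y)}dy=\int\tilde F(t)g(t-s)e^{itx}dt=\sum_j(F_j*w_j)(x),$$
where $w_j(y)=\frac1{2\pi}\int\eta(t-j)g(t-s)e^{ity}dt$. By (10), $\|w_j\|_1\le C(1+|j-s|)^{-2}$. Hence $\omega_5(M)\le C\|M\|$.

Finally, $\|MN_s\|_K\le(1\vee s^{-1})\omega_5(M)$ for $s>0$. Indeed, for $s\ge1$ the density $\varphi_s$ is a mixture of translates of $\varphi$, and for $s<1$ the function $s\varphi_s(y)$ is a mixture of the functions $\varphi(y)e^{ity}$. Together with (12), this gives $\rho(M)\le C\|M\|$. ∎

## 7. A cone over a finite field, and a proof of Theorem 1.2(b)

By Lemma 6.1 it suffices to show that $S_4/A$ is unbounded on $\mathcal T$. We construct building blocks from Gauss sums and then multiply them as in a Riesz product.

**Lemma 7.1.** *There is a $\gamma>0$ such that for every $\varepsilon>0$ some $p\in\mathcal T$ satisfies*
$$S_4(p)\ge\gamma A(p),\qquad A(p)\deg p\le\varepsilon,\qquad\sum_{k\ne0}|c_k|^4\le\varepsilon.$$

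*Proof.* 1. Let $q\equiv1\pmod4$ be a large prime and $B=\lfloor\sqrt q\rfloor$. Write $e_q(x)=e^{2\pi ix/q}$, and $(x|q)$ for the Legendre symbol. Let $w_n(k)=(1-|k|/n)_+$, and let $K_n(\theta)=\sum_k w_n(k)e^{ik\theta}\ge0$ be the Fejér kernel.

On $\mathbb F_q^2$ put $z(x,y)=y^2/x$ for $x\ne0$, and $z(0,y)=0$. Define
$$J_x(\theta)=K_B(\theta)\big(1+(x|q)\cos(B\theta+\pi/8)\big)\ge0,$$
$$\Pi(\theta_1,\theta_2,\theta_3)=\frac1{q^2}\sum_{x,y\in\mathbb F_q}K_q\Big(\theta_1-\frac{2\pi x}q\Big)K_q\Big(\theta_2-\frac{2\pi y}q\Big)J_x\Big(\theta_3-\frac{2\pi z(x,y)}q\Big)\ge0.$$
The Fourier coefficients $c(j,l,b)$ of $\Pi$ vanish unless $|j|,|l|<q$ and $|b|<2B$. Each $J_x$ has mean $1$, so $c(j,l,0)$ is $1$ for $j=l=0$ and $0$ otherwise.

2. Let $0<b<2B$. The $b$th coefficient of $J_x$ is $w_B(b)+\frac12(x|q)e^{i\pi/8}w_B(b-B)$. Put $r=l^2/(4b)-j\in\mathbb F_q$. For $x\ne0$, the evaluation of quadratic Gauss sums gives
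$$\sum_ye_q(-jx-ly-by^2/x)=(bx|q)\sqrt q\,e_q(rx).$$
Also $|\sum_{x\ne0}(x|q)e_q(rx)|\le\sqrt q$ and $\sum_{x\ne0}e_q(rx)=q1_{\{r=0\}}-1$. The terms with $x=0$ contribute at most $1/q$ to $c(j,l,b)$. Therefore
$$\Big|c(j,l,b)-\frac{(b|q)e^{i\pi/8}}{2\sqrt q}\,w_q(j)w_q(l)w_B(b-B)\,1_{\{r=0\}}\Big|\le\frac3q.$$
As $w_B(b-B)\le b/B$, it follows that $|c(j,l,b)|\le4b/q$.

For each $b$, at most $4q$ of the pairs $(j,l)$ have $r=0$, and $q$ of these satisfy $|j|,|l|<q/2$. Hence
$$\sum_{j,l}|c(j,l,b)|^4\le\frac Cq,\qquad\sum_{j,l}\operatorname{Im}\big(c(j,l,b)^4\big)\ge\frac{w_B(b-B)^4}{2^{12}q}-\frac C{q^{3/2}}.$$
The terms with $B/2\le b\le B$ show that $\sum_{b>0}w_B(b-B)^4/b\ge2^{-5}$. So, for large $q$,
$$\Sigma:=\sum_{b>0}\frac1b\sum_{j,l}\operatorname{Im}\big(c(j,l,b)^4\big)\ge\frac{2^{-17}}q-\frac{C\log q}{q^{3/2}}\ge\frac{2^{-18}}q.$$

3. Put $p(x)=\Pi(x,Rx,R^2x)$, with an integer $R\to\infty$ and $q$ fixed. The frequencies $j+Rl+R^2b$ become distinct. The nonzero ones that occur have $b\ne0$ and are asymptotic to $R^2b$. Thus $R^2S_4(p)\to2\Sigma$, and for large $R$ we have $p\in\mathcal T$ with
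$$S_4(p)\ge\frac{2^{-18}}{qR^2},\qquad A(p)\le\frac5{qR^2},\qquad\deg p\le2BR^2,\qquad\sum_{k\ne0}|c_k|^4\le\frac{CB}q.$$
Take $\gamma=2^{-18}/5$ and $q$ large. ∎

*Proof of Theorem 1.2(b).* Fix any $p_0\in\mathcal T$, with coefficients $d_l$. Take $p$ from Lemma 7.1, put $T=\lceil A(p_0)/A(p)\rceil$, and let $\varepsilon\to0$. Then $(\deg p)/T\to0$ and $TA(p)\to A(p_0)$.

For small $\varepsilon$, the polynomial $p_1(x)=p(x)p_0(Tx)$ belongs to $\mathcal T$ and has the coefficient $c_kd_l$ at the frequency $k+lT$. Since $|c_k|\le c_0=1$, we get $TA(p_1)\to A(p_0)$. Moreover,
$$TS_4(p_1)=TS_4(p)+\sum_{l\ne0}d_l^4\sum_{|k|\le\deg p}\frac{c_k^4}{i(l+k/T)}\ge\gamma A(p_0)+S_4(p_0)+o(1).$$
Consequently $\sup_{\mathcal T}S_4/A\ge\gamma+\sup_{\mathcal T}S_4/A$, so this supremum is infinite. ∎

## 8. Proof of Theorem 1.4 about the constant

Let $M=P-N$ and $\zeta=(\zeta_1\vee\zeta_3)(M)$, and put $z=0.337$. We use three known bounds, the first two from Mattner (2024, Corollary 3.3 and Remark 1.6) and the third from Shevtsova (2011):
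$$\Delta_2\le\frac{2\zeta}{\sqrt{2\pi}},\qquad\sqrt n\,\Delta_n\le\frac{2.305\,\zeta}{(1-3.945\,\zeta)_+}\quad(n\ge2),\qquad\sqrt n\,\Delta_n\le0.3328\,(\nu_3(P)+0.429).$$

1. If $\zeta\le0.1$, the second bound suffices. If $\zeta\ge z$, the third suffices, since $\nu_3(P)\le6\zeta+\nu_3(N)\le6\zeta+1.596$. If $2\le n\le11$, then (3) and $\sum_{j=2}^{10}j^{-3/2}<1$ give
$$\Delta_n\le\Delta_2+\sum_{j=2}^{n-1}\|MN^j\|_K\le\frac{3\zeta}{\sqrt{2\pi}}\le\frac{4\zeta}{\sqrt{11}}.$$
So assume $0.1\le\zeta\le z$ and $n\ge12$.

2. The smoothing inequality obtained from Beurling's extremal function (Prawitz 1972; Vaaler 1985) is as follows. If $Q$ and $R$ are laws with finite means, and $R$ has a density bounded by $m$, then for $T>0$
$$\|Q-R\|_K\le\frac{\pi m}T+\frac1\pi\int_0^Tk(t/T)\,|\widehat Q(t)-\widehat R(t)|\,\frac{dt}t,$$
where $k(x)=|\pi x(1-x)(\cot\pi x+i)+x|\le1.03$.

Take $Q=P^n$, $R=N^n$ and $T=2z/\zeta\ge2$. Since $|\widehat M(t)|\le\zeta\,(t\wedge t^3)$ for $t>0$, we get
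$$\frac{\sqrt n\,\Delta_n}\zeta\le1.86+\frac{1.03}\pi I,\qquad I=\frac{\sqrt n}\zeta\int_0^T\Big(\big(g(t)+\zeta\,(t\wedge t^3)\big)^n-g(t)^n\Big)\frac{dt}t.$$
By convexity, replacing $\zeta$ by $z$ increases the part of $I$ coming from $[0,2]$. Put $h(t)=g(t)+z\,(t\wedge t^3)$.

3. On $[0,0.6]$ we have $e^{-t^2/4}-g(t)\ge t^2g(t)/4\ge zt^3$, so $h(t)\le e^{-t^2/4}$. Also $h^n-g^n\le\frac n2zt^3(h^{n-1}+g^{n-1})$. This interval therefore contributes to $I$ at most
$$\frac12\Big(\frac{12}{11}\Big)^{3/2}\frac{\sqrt\pi}4\,(8+2\sqrt2)<2.74.$$

On each of $[0.6,1]$ and $[1,2]$, the function $h$ is convex and at most $0.944$. Thus $\sqrt n\,h^n\le\sqrt{12}\,h^{12}$. The function $h^{12}/t$ is convex on both intervals, because $x^2/t$ is jointly convex and increasing in $x>0$. Upper bounds for its values are:

| $t$ | 0.6 | 0.8 | 1 | 1.25 | 1.5 | 2 |
|---|---|---|---|---|---|---|
| $h(t)^{12}/t$ | 0.525 | 0.348 | 0.499 | 0.171 | 0.072 | 0.040 |

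By the trapezoidal rule, $[0.6,2]$ contributes at most $0.3142\sqrt{12}/z<3.23$.

On $[2,T]$ we have $g(t)\le0.136\le0.68\,\zeta t$. This interval contributes at most
$$1.68\sqrt n\int_2^T(0.136+\zeta t)^{n-1}dt\le\frac{16.8\cdot0.81^n}{\sqrt n}<0.39.$$

Hence $I<6.36$, and $\sqrt n\,\Delta_n\le3.95\,\zeta$ in this last case. ∎
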